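\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\hd}[1]{\vskip 8pt\noindent\textbf{#1}}
\newcommand{\pf}[1]{\vskip 8pt\noindent\emph{#1}}

\begin{document}

\title{\Large On Dominant-Strategy Consumer Surplus in Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When buyers pay with wasted time or effort, an auction should maximize consumer surplus, that is, value received minus payments. Constant-factor approximations for multi-item auctions were found only recently, for matroid-constrained additive buyers (Goldner, Lundy and Tsilivis, 2026) and for submodular buyers (Cai, Li and Wu, 2026). The latter guarantee holds in Bayes--Nash equilibrium. Can dominant strategies achieve a constant fraction of the Bayesian optimum, and for which valuations? We consider $n$ buyers and $m$ independent items, and give a positive answer for every fractionally subadditive (XOS) valuation that is Lipschitz in the single-item values. This class contains the submodular valuations and all additive valuations with downward-closed constraints. The better of two sequential posted-price mechanisms, one using tokens and one using money, is a $12.4$-approximation. For general XOS valuations over independent items the answer is negative: every dominant-strategy mechanism can lose a factor $\Omega((\log n)^{1/8})$. The positive result adapts the digital goods embedding that Yao (2017) introduced to study revenue monotonicity.
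\end{abstract}

\section{Introduction}

Many scarce goods are allocated by queues, paperwork and similar ordeals. An ordeal screens buyers as a price does, but nobody collects it, so the designer's objective is the buyers' total utility, or \emph{consumer surplus}. How much of the optimal consumer surplus can be obtained if truthful reporting must be a dominant strategy? In this paper we answer this question, up to constant factors for a broad class of combinatorial auctions, and show that no constant factor is possible for all XOS valuations.

With one item nothing is lost. Hartline and Roughgarden \cite{HR} characterized the optimal Bayesian mechanism, and it can be run in dominant strategies. They also showed that its surplus may be a factor $\Theta(\log n)$ below the optimal welfare.

With several items, a Bayesian mechanism has an extra tool. It can screen a buyer by making her give up one item in exchange for another, even if the two are available only at different reports of her rivals. A dominant-strategy mechanism must screen her separately at each such profile. Dominant-strategy guarantees have been proved against the optimal welfare, as by Ezra, Schoepflin and Shaulker \cite{ESS}, but that benchmark forces a logarithmic loss.

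Two recent papers compete with the optimal surplus itself, assuming independent items. Goldner, Lundy and Tsilivis \cite{GLT} obtained the first constant factor, for matroid-constrained additive buyers, using an ex-ante relaxation and contention resolution. Cai, Li and Wu \cite{CLW} obtained the factor $3.80$ for submodular buyers. They take the better of separate selling and a bidding game in artificial currency, evaluated at Bayes--Nash equilibrium. To our knowledge, no constant factor was known in dominant strategies, even for additive or unit-demand buyers. Nor was one known for simple mechanisms beyond submodular valuations, under any solution concept.

Our main result is a dominant-strategy $12.4$-approximation for \emph{Lipschitz XOS} valuations over independent items. These include the submodular valuations of \cite{CLW} and additive valuations under arbitrary downward-closed constraints. For submodular valuations the factor improves to $9.1$. We then show that for general XOS valuations over independent items, the gap between Bayesian and dominant-strategy surplus is $(\log n)^{\Theta(1)}$ in the worst case.

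\hd{Contributions of this work:} 1) We obtain a constant factor in dominant strategies, for a larger class of valuations than was previously treated. Our mechanisms post prices and serve buyers one at a time in any fixed order. The constant is larger than the equilibrium constant of \cite{CLW}, and we make no claim about computing the prices efficiently. 2) The main step (Section 3) uses the idea of Yao \cite{Yao}. We embed a sequential mechanism in a space of digital goods, where a buyer's type is decoupled from the items she finds available. There we can pair the allocations of the Bayesian optimum with the availability produced by our own mechanism. The notion of stable value and the plan of Section 4 come from \cite{CLW}. 3) Our lower bound separates consumer surplus from revenue. For revenue, dominant strategies lose only a constant factor for all XOS valuations over independent items (Cai and Zhao \cite{CZ}).

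\section{Main Results}

Buyer $i\in[n]$ has a private type $t_i=(t_{i1},\dots,t_{im})$ with finite support, and value $v_i(t_i,S)$ for a set $S\subseteq[m]$ of items. Types of different buyers are independent. The valuation is \emph{XOS} if each $v_i(t_i,\cdot)$ is a maximum of nonnegative additive functions. The \emph{items are independent} if all $t_{ij}$ are independent and $v_i(t_i,S)$ depends only on $(t_{ij})_{j\in S}$.

A mechanism $M$ maps reports to a lottery over disjoint bundles $S_1,\dots,S_n$ and \emph{nonnegative} payments $p_1,\dots,p_n$. Its consumer surplus under truthful reports is
\[
CS(M)=\sum_i\E[v_i(t_i,S_i)-p_i].
\]
We call $M$ \emph{DIC-IR} if two conditions hold. For all fixed reports of the others, truthful reporting maximizes a buyer's expected utility over the coins of $M$. Also, a truthful buyer never has negative utility. We call $M$ \emph{BIC-BIR} if both conditions hold in expectation over the coins and the others' types. Let $CS_{DIC}$ and $CS_{BIC}$ be the optimal surplus in the two classes.

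For a mechanism $M$, let
\[
w_i(t_i)=\E[v_i(t_i,S_i)\mid t_i],\qquad x_{ij}(t_i)=\Pr\{j\in S_i\mid t_i\}.
\]
Feasibility gives $\sum_i\E x_{ij}\le1$ for every $j$. Following \cite{CLW}, the \emph{stable value} of $M$ is $K(M)=\sum_iK_i$, where $K_i=(\E\sqrt{w_i(t_i)})^2$.

Our first theorem concerns sequential token price mechanisms (STPM), defined in Section 3. They are DIC-IR and use no money. The theorem does not need independent items.

\hd{Theorem 1} [Token Prices] Suppose the valuations are XOS. For every mechanism $M$ there is an STPM whose surplus, in every fixed order of the buyers, is at least $K(M)/(3+2\sqrt2)$.

\vskip 8pt
An XOS valuation is \emph{Lipschitz} if it has the following form. Each $t_{ij}\ge0$ is a number, equal to $v_i(t_i,\{j\})$. The value $v_i(t_i,S)$ is obtained by setting the coordinates outside $S$ to zero and applying a function $f_i$ with $f_i(0)=0$ and
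\begin{equation}\label{lip}
0\le f_i(b,t_{i,-j})-f_i(a,t_{i,-j})\le b-a\qquad\text{for all $j$ and $a<b$.}
\end{equation}
Each coordinate here ranges over the support of $t_{ij}$ together with $0$.

The submodular valuations of \cite{CLW} are those for which $f_i$ is monotone and submodular on this lattice. They are XOS and satisfy Eq.~\ref{lip}. So do the constrained additive valuations $\max\{\sum_{j\in T}t_{ij}:T\subseteq S,\ T\in\mathcal D_i\}$, for any downward-closed family $\mathcal D_i$ containing the singletons.

The main theorem also uses rationed sequential posted price mechanisms (RSPM), defined in Section 4, which are DIC-IR as well.

\hd{Theorem 2} [Lipschitz XOS Auction] Suppose the valuations are Lipschitz XOS and the items are independent. There are an STPM and an RSPM such that, in every fixed order of the buyers, the better of the two has surplus at least $CS_{BIC}/12.4$.

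\hd{Corollary} With independent items, $CS_{BIC}\le9.1\,CS_{DIC}$ for submodular valuations, and $CS_{BIC}\le(4+2\sqrt2)\,CS_{DIC}$ for additive valuations.

\hd{Theorem 3} [General XOS Auction] For every integer $r\ge2$ there is an auction with XOS valuations and independent items in which
\[
CS_{BIC}\ge\frac r{20}\,CS_{DIC},\qquad m=O(r^3\log r),\qquad \log n=O(r^7\log^4r).
\]
Thus the gap can be $\Omega((\log n)^{1/8})$ and $\Omega((m/\log m)^{1/3})$.

\vskip 8pt
The gap never exceeds $\lceil\log_2n\rceil+1$ (see the end of Section 5); we do not determine the exact exponent. Theorems 1, 2 and 3 are proved in Sections 3, 4 and 5.

\section{Token Prices}

Artificial currency goes back to Hylland and Zeckhauser \cite{HZ}. We combine it with anonymous sequential prices, in the spirit of Feldman, Gravin and Lucier \cite{FGL}.

\hd{Definition} \emph{Sequential Token Price Mechanism (STPM)}\\
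Item $j$ has a token price $Q_j\ge0$, and buyer $i$ has a token budget $B_i$. Buyers are visited in a fixed order. If $I$ is the set of unsold items, buyer $i$ chooses a lottery over sets $S\subseteq I$ with $\E\sum_{j\in S}Q_j\le B_i$, so as to maximize her expected value. The lottery is drawn and she receives $S$. No money is paid.

\vskip 8pt
A buyer's report does not affect the lotteries offered to her, so the mechanism is DIC-IR.

\hd{Digital Goods.} Consider a sequential mechanism in which buyer $i$'s offer depends on the past only through the available set $I$. Let $g_i(t_i,I)$ be her expected utility. As in \cite{Yao}, imagine that items have unlimited supply, and that buyer $i$ is shown a set $I_i$ drawn independently of $t_i$ from an arbitrary distribution $\I_i$. For $\I=(\I_1,\dots,\I_n)$ put
\[
Util(\I)=\sum_i\E\,g_i(t_i,I_i),\qquad \beta_j(\I)=\min_i\Pr\{j\in I_i\}.
\]
In the real auction, the set that buyer $i$ finds depends only on earlier buyers and their coins. This gives the following embedding.

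\hd{Fact 1} Let $\I^*_i$ be the distribution of the set available to buyer $i$ in the real auction. Then the surplus of the mechanism is $Util(\I^*)$, and $\beta_j(\I^*)\ge1-\Pr\{j\text{ is sold}\}$.

\vskip 8pt
Now fix $M$, write $K=K(M)$, and assume $K>0$. We skip buyers with $K_i=0$, and give every other buyer the budget $B_i=K_i$. Let $\theta=\sqrt2-1$.

Since $v_i$ is XOS, each bundle $S$ has supporting prices $\alpha_j(t_i,S)\ge0$ for $j\in S$. They sum to $v_i(t_i,S)$, and their sum over any $S'\subseteq S$ is at most $v_i(t_i,S')$. Put $\alpha_j(t_i,S)=0$ for $j\notin S$, and let
\[
y_{ij}(t_i)=\E[\alpha_j(t_i,S_i)\mid t_i],\qquad\text{so that}\quad \sum_jy_{ij}(t_i)=w_i(t_i).
\]
For a price vector $Q$ define
\[
c_i(t_i)=\sum_jQ_jx_{ij}(t_i),\qquad \lambda_i(t_i)=\frac{K_i}{K_i+c_i(t_i)},\qquad A_j=\sum_i\E[\lambda_iy_{ij}],
\]
and let $A=\sum_jA_j$.

\hd{Lemma 1} There are prices with $Q_j=\frac{K}{\theta A}A_j$ for all $j$, and $A\ge\frac{\theta}{1+\theta}K$.

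\hd{Lemma 2} [Digital Goods Bound] For all $Q$ and $\I$, the STPM satisfies $Util(\I)\ge\sum_j\beta_j(\I)A_j$.

\pf{Proof of Lemma 1.} Let $Q$ be any point of the simplex $\{Q\ge0:\sum_jQ_j=K/\theta\}$. By Cauchy--Schwarz, $K_i\le\E[\lambda_iw_i]\,\E[1/\lambda_i]$, so $\E[\lambda_iw_i]\ge K_i^2/(K_i+\E c_i)$. Feasibility of $M$ gives $\sum_i\E c_i\le K/\theta$. A second use of Cauchy--Schwarz yields
\[
A\ge\sum_i\frac{K_i^2}{K_i+\E c_i}\ge\frac{K^2}{K+K/\theta}=\frac{\theta}{1+\theta}K>0.
\]
Hence $Q\mapsto(\frac K{\theta A}A_j)_j$ is a continuous map of the simplex into itself. By Brouwer's theorem it has a fixed point. \qed

\pf{Proof of Lemma 2.} Given $t_i$ and $I$, consider the following lottery. With probability $\lambda_i(t_i)$, run $M$ on $t_i$ and freshly sampled rivals, and take $S_i\cap I$. Otherwise take nothing. Its expected token cost is at most $\lambda_ic_i\le K_i$, so buyer $i$ can afford it. Therefore
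\[
g_i(t_i,I)\ge\lambda_i(t_i)\sum_{j\in I}y_{ij}(t_i).
\]
Take expectations, using the independence of $I_i$ and $t_i$, and sum over $i$. \qed

\pf{Proof of Theorem 1.} Use the prices of Lemma 1, which do not depend on the order. No buyer exceeds her budget in expectation, so $\sum_jQ_j\Pr\{j\text{ is sold}\}\le K$. By the choice of $Q$, this says $\sum_jA_j\Pr\{j\text{ is sold}\}\le\theta A$. Fact 1 and Lemma 2 now show that the surplus is at least
\[
(1-\theta)A\ge\frac{\theta(1-\theta)}{1+\theta}K=\frac{K}{3+2\sqrt2}.\qquad\qed
\]

\section{Lipschitz XOS Auctions}

\subsection{Background}

For the two classes in the Corollary, the surplus not covered by stable value was bounded in \cite{CLW}.

\hd{Theorem A} (Cai, Li and Wu \cite{CLW}) Suppose the items are independent, and let $M$ be an optimal BIC-BIR mechanism. For submodular valuations there is a DIC-IR separate-selling mechanism $M'$ with $CS(M)\le1.382\,K(M)+1.03\,CS(M')$. For additive valuations there is one with $CS(M)\le K(M)+CS(M')$.

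\vskip 8pt
The Corollary follows from Theorems A and 1, since $1.382(3+2\sqrt2)+1.03<9.1$. Theorem 2 does not use Theorem A. We follow the plan behind it, a product-space inequality and then ironing, but give full proofs because we need a larger class of valuations and posted prices.

\hd{Definition} \emph{Rationed Sequential Posted Price Mechanism (RSPM)} (cf.\ \cite{CZ})\\
Money prices $\xi_{ij}\in[0,\infty]$ are drawn independently of each other and of the types. Buyers are visited in a fixed order. Buyer $i$ takes one available item maximizing $t_{ij}-\xi_{ij}$ and pays $\xi_{ij}$, provided this maximum is positive. Otherwise she takes nothing.

\vskip 8pt
Fix an optimal BIC-BIR mechanism $M$ and a buyer, whose index we drop for now. For any vector $t$, possibly with zero coordinates outside the support, let $u(t)$ be her best interim utility over all reports in the support and abstaining. Then $u$ is nondecreasing. On the support, $u$ is her truthful utility, and $0\le u\le w$ because payments are nonnegative. For any function $h$ of $t$, write $\Delta_jh(t)=h(t)-h(0,t_{-j})$.

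\hd{Fact 2} For every $t$ in the support:\\
(a) $\sum_j\Delta_ju(t)\le w(t)$;\\
(b) $\Delta_ju(t)-\Delta_ju(a,t_{-j})\le(t_j-a)\,x_j(t)$ for all $a<t_j$.

\pf{Proof.} Any type $t'$ may report $t$. Hence $u(t)-u(t')\le\E[v(t,S)-v(t',S)]$, where $S$ is the bundle received on report $t$. Taking $t'=(a,t_{-j})$ and using Eq.~\ref{lip} gives (b). Taking $t'=(0,t_{-j})$ gives
\[
\Delta_ju(t)\le\E[v(t,S)-v(t,S\setminus\{j\})]\le\E\,\alpha_j(t,S).
\]
Summing over $j$ gives (a). \qed

\subsection{Proof of Theorem 2}

We use three lemmas.

\hd{Lemma 3} For every buyer $i$ and every $\tau\ge0$,
\[
\E u_i\le\tfrac54K_i+\tau+\sum_j\E(\Delta_ju_i-\tau)^+.
\]

\hd{Lemma 4} There are random prices $\rho_{ij}\in[0,\infty]$, independent of each other and of the types, with the following properties. First, $\Pr\{t_{ij}>\rho_{ij}\}\le\E x_{ij}$. Second, $Z_{ij}=(t_{ij}-\rho_{ij})^+$ satisfies $\E(Z_{ij}-\tau)^+\ge\E(\Delta_ju_i-\tau)^+$ for all $\tau\ge0$.

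\hd{Lemma 5} For these $Z_{ij}$, there are numbers $\tau_i\ge0$ and an RSPM whose surplus, in every fixed order, is at least
\[
\frac{1-e^{-1/2}}2\sum_i\Big(\tau_i+\sum_j\E(Z_{ij}-\tau_i)^+\Big).
\]

Apply Lemma 3 with $\tau=\tau_i$ and sum over $i$. By Lemmas 4 and 5 and Theorem 1,
\[
CS_{BIC}\le\tfrac54(3+2\sqrt2)\,CS(\mathrm{STPM})+\frac2{1-e^{-1/2}}\,CS(\mathrm{RSPM}).
\]
The coefficients sum to less than $12.4$, which gives Theorem 2. It remains to prove the lemmas.

\pf{Proof of Lemma 3.} We drop the index $i$ except on $K_i$. We first prove an isoperimetric inequality of Talagrand's type \cite{Tal}, by Bobkov's induction \cite{Bob}. Let $\varphi(z)=z(1-z)$. For every nondecreasing $h$ with values in $[0,1]$,
\begin{equation}\label{iso}
\varphi(\E h)\le\E\sqrt{\varphi(h)^2+\textstyle\sum_j(\Delta_jh)^2}.
\end{equation}

For one coordinate, put $d=\Delta_1h\in[0,h]$. Then
\[
\varphi(\E h)=\E\varphi(h)+\mathrm{Var}(h)\le\E[\varphi(h)+d^2].
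\]
Since $2\varphi(h)+d^2\le2h-h^2\le1$, we have $(\varphi(h)+d^2)^2\le\varphi(h)^2+d^2$. This proves the case $m=1$.

For $m>1$, let $\E_m$ average over the last coordinate, and apply the induction hypothesis to $\bar h=\E_mh$. The case $m=1$ gives $\varphi(\bar h)\le\E_m\sqrt{\varphi(h)^2+(\Delta_mh)^2}$. Also $\Delta_j\bar h=\E_m\Delta_jh$ for $j<m$. Convexity of the Euclidean norm then gives Eq.~\ref{iso}.

Now let $\mu_a=\Pr\{u>a\}$, and let $u'$ be an independent copy of $u$. Then $\E u=\int_0^\infty\mu_a\,da$, and
\[
\int_0^\infty\mu_a^2\,da=\E\min(u,u')\le\E\sqrt{uu'}\le K_i.
\]
Apply Eq.~\ref{iso} to the indicator of $\{u>a\}$ and integrate over $a$. For each $t$ substitute $z=u(t)-a$, and let $N_t(z)$ be the number of $j$ with $\Delta_ju(t)\ge z$. We obtain
\[
\E u-K_i\le\int_0^\infty\mu_a(1-\mu_a)\,da\le\E\int_0^\infty\sqrt{N_t(z)}\,dz.
\]
By Cauchy--Schwarz and Fact 2(a), the part of the last integral over $[0,\tau]$ is at most $\sqrt{\tau w(t)}$. Since $N_t$ is an integer, the rest is at most $\int_\tau^\infty N_t=\sum_j(\Delta_ju(t)-\tau)^+$. Finally, $\E\sqrt{\tau w}=\sqrt{\tau K_i}\le\tau+K_i/4$. \qed

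\pf{Proof of Lemma 4.} For each pair $(i,j)$ draw a fresh sample $t'_{-j}$ of buyer $i$'s other coordinates. We construct $\rho_{ij}$ conditionally on this sample. Averaging over the sample then gives the lemma.

Let $a_0=0$, and let $a_1<\dots<a_d$ be the positive values of $t_{ij}$, with probabilities $\pi_1,\dots,\pi_d$. Put $D_l=\Delta_ju_i(a_l,t'_{-j})$ and $X_l=x_{ij}(a_l,t'_{-j})$. Then $D_l$ is nondecreasing and $D_0=0$. By Fact 2(b),
\begin{equation}\label{chord}
D_l-D_{l'}\le(a_l-a_{l'})X_l\qquad(l'<l).
\end{equation}

Iron $X$ as in \cite{Mye}, by taking the greatest convex minorant of the points $(\sum_{l'\le l}\pi_{l'},\sum_{l'\le l}\pi_{l'}X_{l'})$. This splits $\{1,\dots,d\}$ into consecutive blocks. The $\pi$-weighted averages of $X$ on the blocks are nondecreasing, and the average on any suffix of a block is at most the average on that block. Let $\bar X_l$ be the average on the block containing $l$.

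Choose $\rho\in\{a_0,\dots,a_{d-1},\infty\}$ with $\Pr\{\rho<a_l\}=\bar X_l$ for each $l\ge1$. Then $\Pr\{t_{ij}>\rho\}=\sum_l\pi_lX_l$, which gives the first property.

Let $U_l=\E(a_l-\rho)^+$. On a block with average $\mu$ that begins just after index $s$, we have $U_l=U_s+\mu(a_l-a_s)$. By Eq.~\ref{chord},
\[
D_l-U_l\le D_s-U_s+(a_l-a_s)(X_l-\mu).
\]
The last index of a block has $X_l\le\mu$. By induction, $D_s\le U_s$ whenever $s=0$ or $s$ ends a block. Hence, on any suffix of a block,
\[
\sum_l\pi_l(D_l-U_l)\le\sum_l(a_l-a_s)\,\pi_l(X_l-\mu)\le0.
\]
The last step is summation by parts: the factors $a_l-a_s$ are positive and increasing, and all suffix sums of $\pi_l(X_l-\mu)$ are nonpositive.

The set $\{l:D_l>\tau\}$ is a union of suffixes of blocks. Therefore
\[
\sum_l\pi_l(D_l-\tau)^+\le\sum_l\pi_l(U_l-\tau)^+\le\E(t_{ij}-\rho-\tau)^+,
\]
where the second inequality is Jensen's. \qed

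\pf{Proof of Lemma 5.} Independently for each pair, let $\xi_{ij}$ be $\rho_{ij}$ or $\infty$ with equal probability. Let $Z'_{ij}=(t_{ij}-\xi_{ij})^+$. Item $j$ is sold with probability at most $\frac12\sum_i\E x_{ij}\le\frac12$, so $\beta_j(\I^*)\ge\frac12$.

In the digital goods space, $I_i$ is independent of buyer $i$'s type and prices. Her best item is thus available with probability at least $\frac12$. By Fact 1, the surplus is at least $\frac12\sum_i\E\max_jZ'_{ij}$.

Put $P_i(z)=\sum_j\Pr\{Z_{ij}>z\}$ and $\tau_i=\inf\{z\ge0:P_i(z)\le1\}$. The $Z'_{ij}$ are independent across $j$, so
\[
\E\max_jZ'_{ij}\ge\int_0^\infty\big(1-e^{-P_i(z)/2}\big)\,dz\ge(1-e^{-1/2})\int_0^\infty\min\{1,P_i(z)\}\,dz.
\]
The last integral equals $\tau_i+\sum_j\E(Z_{ij}-\tau_i)^+$. This proves Lemma 5 and completes the proof of Theorem 2. \qed

\section{General XOS Auctions}

\subsection{The Instance}

Each buyer will have two special bundles. Selling either one alone leaves little surplus, while a fair lottery between them screens well. A Bayesian mechanism can let the rivals' types decide this lottery. A dominant-strategy mechanism must use its own coins, and we arrange that it can do so for only a few buyers at once.

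\hd{Items.} Let $b=\lceil r\log_2(4r^2)\rceil$ and $N=2^b$. A \emph{vertex} is a pair $(\sigma,a)$ with \emph{side} $\sigma\in\{1,2\}$ and $a\in\{0,1\}^b$. There is a \emph{gate} item $g_c$ for each \emph{color} $c\in[r]$. There is also an item $(\sigma,\{c,c'\},p,e)$ for each side $\sigma$, pair of distinct colors $c,c'$, position $p\in[b]$ and bit $e$. Thus $m=r+2r(r-1)b$. Using a standard encoding of equality by disjointness, define
\[
T(\sigma,a,c)=\{g_c\}\cup\big\{(\sigma,\{c,c'\},p,\,a_p\oplus\mathbf 1[c>c']):c'\ne c,\ p\in[b]\big\}.
\]
Each such bundle has $k=1+(r-1)b$ items. The next fact is immediate from the definition.

\hd{Fact 3} $T(\sigma,a,c)$ and $T(\sigma,a',c')$ are disjoint if and only if $a=a'$ and $c\ne c'$.

\hd{Buyers.} For each triple $(a^1,a^2,c)$ there are $C$ buyers, with $C$ chosen below. Such a buyer has color $c$, \emph{endpoints} $(1,a^1)$ and $(2,a^2)$, and bundles $T_\sigma=T(\sigma,a^\sigma,c)$. Her two bundles share only the gate.

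Let $H=m$, $L=kH$ and $\delta=1/(4k+2)$. For each $j\in T_1\cup T_2$, the buyer has a \emph{level} $V_j\in\{0,\dots,L\}$, with $\Pr\{V_j=l\}$ proportional to $\delta^l$. Her other levels are $0$.

Her signal for the gate also contains a \emph{bonus} $h=(h_1,h_2)$. For $0\le l\le H$, the bonuses $(l,0)$ and $(0,l)$ have weight $\delta^l$. The only other bonus is $(H,H)$, with weight $\delta^{H+1}$. Probabilities are proportional to weights, and all levels and bonuses are independent.

Call an item \emph{top} if $V_j=L$. With the convention $\max\emptyset=0$, the valuation is
\[
v(t,S)=\max_{j\in S}V_j+\max\{h_\sigma:T_\sigma\subseteq S\text{ and all items of $T_\sigma$ are top}\}.
\]
It depends only on the signals of the items in $S$.

To see that it is XOS, take one additive function for each $j$, with weight $V_j$ on $j$ alone. Take one more for each $\sigma$, with weight $H$ on every top item of $T_\sigma$ and extra weight $h_\sigma$ on the gate if the gate is top. This last function equals $L+h_\sigma$ if $S$ contains $k$ top items of $T_\sigma$. Otherwise it is at most $L$, and it is zero unless $S$ contains a top item. Hence $v$ is the maximum of these functions.

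A buyer is a \emph{star} if $h=(H,H)$ and all items of $T_1\cup T_2$ are top. This has the same probability $q$ for every buyer, and
\[
q\le2^{-L}\le\frac1{r^2N},\qquad \log(1/q)=O(kL\log k).
\]
Set $C=\lfloor1/(r^2Nq)\rfloor$, so that $\nu=NCq$ lies in $[\frac1{2r^2},\frac1{r^2}]$. We have $n=rN^2C\le N/q$, $k=O(r^2\log r)$ and $L=O(r^5\log^2r)$. This gives the sizes stated in Theorem 3.

\subsection{Proof of Theorem 3}

The theorem follows from the next two lemmas.

\hd{Lemma 6} $CS_{BIC}\ge rH/4$.

\hd{Lemma 7} $CS_{DIC}\le5H$.

\vskip 8pt
The \emph{star graph} is the bipartite multigraph with one edge for each star, joining her endpoints. A vertex is \emph{full} if it meets edges of all $r$ colors.

\hd{Fact 4} (a) Each side has a full vertex with probability at least $1/2$.\\
(b) The star graph is a forest with probability at least $1-1/r$.

\pf{Proof.} A vertex meets a given color with probability at least $1-e^{-\nu}\ge1/(4r^2)$. It is therefore full with probability at least $(4r^2)^{-r}\ge1/N$. The $N$ vertices on one side are full independently, which gives (a).

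The expected number of cycles of length $2l$, counting two parallel edges as a cycle, is at most $N^{2l}(rCq)^{2l}\le r^{-2l}$. Summing over $l\ge1$ gives (b). \qed

\pf{Proof of Lemma 6.} Form the star graph of the reports and choose a side $\sigma$ by a fair coin. If that side has a full vertex, choose one uniformly. For each color, choose a uniform star of that color at this vertex, and sell her $T_\sigma$ at price $L+H/2$. The allocation is feasible by Fact 3.

Exchanging the sides, or relabeling the vertices within a side, preserves both this rule and the distribution of the star graph. So a buyer who reports a star receives $T_1$ and $T_2$ with the same interim probability $\pi$. Her utility from that report is
\[
\pi\big(v(t,T_1)+v(t,T_2)-2L-H\big).
\]
This equals $\pi H$ for a star. It is at most $0$ for every other type, whose bonuses on the two bundles total at most $H$. All other reports give utility $0$. Hence the mechanism is BIC-BIR. By Fact 4(a), with probability at least $1/2$ it serves $r$ buyers, each with utility $H/2$. \qed

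\pf{Proof of Lemma 7.} Fix a DIC mechanism, a buyer, and the types of all other buyers. For her type $t$, let $f(t)$ be its probability and $u(t)$ her utility. Let $X(t)$ be the probability that she receives a nonempty bundle, and $X^\sigma(t)$ the probability that her bundle contains $T_\sigma$.

We add up incentive constraints along a tree, in the manner of the flows of \cite{CDW}. The root is the all-zero type. Its utility is at most $0$, since payments are nonnegative. Every other type has a parent, defined as follows.
\begin{itemize}
\item If $h=(0,0)$, lower the first positive level by one.
\item If $h=(l,0)$ or $h=(0,l)$ with $l\ge1$, lower $l$ by one.
\item If $h=(H,H)$, set one $h_\sigma$ to zero. For a non-star, choose $\sigma$ such that $T_\sigma$ has an item that is not top. For the star, choose $\sigma$ minimizing $X^\sigma(t)$.
\end{itemize}

For a non-star, passing to the parent lowers the value of each bundle by at most $1$. For the star, it lowers the value by at most $H$, and only on bundles containing the chosen $T_\sigma$. The parent may report $t$. Hence $u(t)$ exceeds the parent's utility by at most $X(t)$ for a non-star, and by at most $H\min\{X^1(t),X^2(t)\}$ for the star.

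Each type has at most $2k+1$ children, and each child has $\delta$ times its probability. So the subtree of $t$ has total probability at most $2f(t)$. The star is a leaf. Summing the increments along the paths to the root gives
\[
\E u\le2\,\E X+qH\min\{X^1(\text{star}),X^2(\text{star})\}.
\]
Now average over the other types and sum over the buyers. At most $m=H$ buyers receive nonempty bundles, so the surplus is at most $2H+H\,\E Y$, where
\[
Y=\sum_{\text{stars }i}\min\{X_i^1,X_i^2\}
\]
is evaluated at the true profile.

Fix a profile. Let $y(\sigma,a)$ be the probability that some buyer with endpoint $(\sigma,a)$ receives a bundle containing her $T_\sigma$. By Fact 3, these events are disjoint for different vertices on the same side. So $y$ sums to at most $2$ over all vertices.

A star's term in $Y$ is at most the value of $y$ at either of her endpoints. In a forest, the edges can be assigned to distinct endpoints, and then $Y\le2$. In every case $Y\le r$, because there are only $r$ gates. Fact 4(b) gives $\E Y\le3$. This proves Lemma 7, and hence Theorem 3. \qed

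\hd{Remark} The gap is at most $\Lambda+1$, where $\Lambda=\lceil\log_2n\rceil$, for all monotone valuations. We include the argument, which follows the approach of \cite{HR,ESS}, for completeness. Run VCG over the lotteries in which each buyer is served with probability at most $\eta$, charging payments in proportion to realized reported value. Let $W(\eta)$ be its welfare.

The optimal welfare is concave in the vector of individual caps. Let $\gamma$ be a supergradient at $(\eta,\dots,\eta)$. Buyer $i$'s utility is the welfare lost when her cap is set to zero, which is at least $\eta\gamma_i$. So the surplus is at least $\eta\sum_i\gamma_i\ge W(2\eta)-W(\eta)$. At $\eta=2^{-\Lambda}$ the buyers do not compete, and the surplus also equals $W(\eta)$. Choosing $\eta$ uniformly from the list $2^{-1},\dots,2^{-\Lambda},2^{-\Lambda}$ therefore gives surplus at least $W(1)/(\Lambda+1)$.

\begin{thebibliography}{99}
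\bibitem{Bob} S. G. Bobkov. An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space. \emph{Annals of Probability} 25, 1997.
\bibitem{CDW} Y. Cai, N. Devanur and S. M. Weinberg. A duality based unified approach to Bayesian mechanism design. \emph{STOC}, 2016.
\bibitem{CLW} Y. Cai, Y. Li and J. Wu. Artificial currency and separate selling: A constant approximation for consumer surplus. arXiv:2611.14509, 2026.
\bibitem{CZ} Y. Cai and M. Zhao. Simple mechanisms for subadditive buyers via duality. \emph{STOC}, 2017.
\bibitem{ESS} T. Ezra, D. Schoepflin and A. Shaulker. Multi-parameter mechanisms for consumer surplus maximization. \emph{STOC}, 2025.
\bibitem{FGL} M. Feldman, N. Gravin and B. Lucier. Combinatorial auctions via posted prices. \emph{SODA}, 2015.
\bibitem{GLT} K. Goldner, T. Lundy and T. Tsilivis. A constant-factor approximation to multidimensional consumer utility. arXiv:2610.10516, 2026.
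\bibitem{HR} J. Hartline and T. Roughgarden. Optimal mechanism design and money burning. \emph{STOC}, 2008.
\bibitem{HZ} A. Hylland and R. Zeckhauser. The efficient allocation of individuals to positions. \emph{Journal of Political Economy} 87, 1979.
\bibitem{Mye} R. Myerson. Optimal auction design. \emph{Mathematics of Operations Research} 6, 1981.
\bibitem{Tal} M. Talagrand. Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and Margulis' graph connectivity theorem. \emph{Geometric and Functional Analysis} 3, 1993.
\bibitem{Yao} A. C.-C. Yao. On revenue monotonicity in combinatorial auctions. arXiv preprint, September 2017.
\end{thebibliography}

\end{document}
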